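\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title[Flow polytopes with several sinks]{Flow polytopes with several sinks: regular triangulations and unbounded Gr\"obner degrees}
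\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how large the minimal non-faces of a regular unimodular triangulation of a flow polytope have to be. For netflows with one negative entry, Gonz\'alez D'Le\'on, Hanusa, and Yip constructed unimodular triangulations governed by a pairwise rule. We show that these triangulations, and Berggren's extension of them to all integer netflows, are regular. With $q$ negative entries we obtain minimal non-faces of size at most $q+1$, and for $q=2$ and $q=3$ we obtain the optimal bounds $2$ and $3$.

Our main result is that no bound independent of $q$ exists. For every $D$ and all large $n$, every Gr\"obner basis of the toric ideal of the Birkhoff polytope $B_n$ has an element of degree greater than $D$, although this ideal is generated in degree three. In particular, a question of Domokos and Jo\'o on cubic Gr\"obner bases has a negative answer.
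\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an acyclic directed graph and $\ba\neq 0$ an integer vector indexed by its vertices. The \defn{flow polytope} $\calF_G(\ba)$ consists of the nonnegative edge weights for which outflow minus inflow equals $a_v$ at each vertex $v$. We always assume that it is nonempty. We call the vertices with $a_v<0$ \defn{sinks}, even if they have outgoing edges. The \defn{Birkhoff polytope} $B_n$ of doubly stochastic matrices is a flow polytope of $K_{n,n}$ with $n$ sinks.

This article concerns the number of lattice points that must be examined together in order to recognize the simplices of a regular unimodular triangulation of $\calF_G(\ba)$. That number is the largest size of a minimal non-face. It is at most two exactly when the triangulation is \defn{flag}.

\subsection{Triangulations and toric ideals of flow polytopes}

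For unit netflows, Danilov, Karzanov, and Koshevoy \cite{DKK} associated a regular unimodular flag triangulation to each framing of $G$. Gonz\'alez D'Le\'on, Hanusa, and Yip \cite[Theorem 1.1]{GHY} obtained unimodular flag triangulations for all netflows with one sink. Berggren treated a planar setting in \cite{Ber1} and arbitrary integer netflows in \cite{Ber2}. His \defn{framing triangulations} are unimodular but need not be flag, and their regularity is left open in \cite{Ber2}.

Every flow polytope has some regular unimodular triangulation \cite{HPPS}. The minimal non-faces of such a triangulation generate an initial ideal of the toric ideal. The toric ideal itself is generated in degree at most three. Diaconis and Eriksson \cite{DE} conjectured this for $B_n$, Yamaguchi, Ogawa, and Takemura \cite{YOT} proved it, and Domokos and Jo\'o \cite{DJ1} extended it to all flow polytopes.

Much less is known about initial ideals. Reverse lexicographic orders for $B_n$ give degree at most $n$ \cite{DS}, and Lenz \cite{Lenz} found particular orders attaining this bound. Haase and Paffenholz \cite{HP} studied $3\times3$ transportation polytopes. Domokos and Jo\'o \cite{DJ2} bounded the degree by the dimension, and showed that in dimension at most four only $B_3$ lacks a quadratic Gr\"obner basis. They asked whether every flow polytope has a cubic Gr\"obner basis and, if not, for a good degree bound \cite[Question 1.2(i)]{DJ2}. The same issue is raised for triangulations in \cite{HPPS}.

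\subsection{Arbitrary netflows}

We prove the following theorem in Section~\ref{sec:regular}.

\begin{theorem}\label{thm:regular}
Every framing triangulation of $\calF_G(\ba)$ is regular. If $\ba$ has $q$ sinks and the augmentation has one outflow half-edge at each of them, then every minimal non-face has at most $q+1$ elements.
\end{theorem}

In particular the triangulations of \cite{GHY} are regular. Reversing all edges replaces $q$ by the number of positive entries of $\ba$. For few sinks, a different refinement does better.

\begin{theorem}\label{thm:few}
If $\ba$ has at most two sinks, then $\calF_G(\ba)$ has a regular unimodular flag triangulation. If $\ba$ has three sinks, then $\calF_G(\ba)$ has a regular unimodular triangulation whose minimal non-faces have at most three elements, and it can be chosen flag if at most two entries of $\ba$ equal $1$.
\end{theorem}

The toric ideal of $B_3$ is generated by one cubic. So ``two sinks'' and ``two entries'' cannot be replaced by three.

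\subsection{There is no uniform bound}

Our main theorem shows that the dependence on $q$ cannot be removed by any choice of term order.

\begin{theorem}\label{thm:main}
For every $D$ there is an $n_0$ such that, for all $n\ge n_0$ and every term order, the initial ideal of the toric ideal of $B_n$ has a minimal generator of degree greater than $D$.
\end{theorem}

\begin{corollary}
Let $\mu_q$ be the least $D$ such that every flow polytope with at most $q$ sinks has a regular unimodular triangulation whose minimal non-faces have at most $D$ elements. Then
\[
\mu_1=\mu_2=2,\qquad \mu_3=3,\qquad \mu_q\le q+1,\qquad \lim_{q\to\infty}\mu_q=\infty .
\]
\end{corollary}

To prove Theorem~\ref{thm:main} we use Ramsey's theorem to make an arbitrary term order homogeneous on a large family of permutations. A homogeneous order must settle some choices with absolute priority over others. We arrange these choices along a tree, so that a certain improving move needs many permutations at once while every shortcut violates a higher priority. Obstructions to quadratic Gr\"obner bases for all term orders were recently found for matroid polytopes \cite{BCLLM,DFMR}. Our argument does not use them.

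The proof needs the term order, and it gives no useful estimate of $n_0$. We leave the following open.

\begin{question}
How fast does $\mu_q$ grow? Are the minimal non-faces still unbounded if nonregular unimodular triangulations are allowed?
\end{question}

\subsection{Organization of the article}

Section~\ref{sec:background} collects the results that we quote. Sections~\ref{sec:regular} and~\ref{sec:few} prove Theorems~\ref{thm:regular} and~\ref{thm:few}. The remaining sections depend only on Section~\ref{sec:orders}. Section~\ref{sec:invariant} constructs the homogeneous order, Section~\ref{sec:locking} extracts the priorities, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Flow polytopes: term orders, framings, and routes}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $[0,n]=\{0,\dots,n\}$.

\subsection{Term orders}\label{sec:orders}

We identify monomials with finite multisets of lattice points of a polytope $P$. The \defn{fiber} of a multiset $\alpha$ consists of the multisets with the same size and sum. Given a term order, $\alpha$ is \defn{standard} if it is least in its fiber. Submultisets of standard multisets are standard. An \defn{obstruction} is a minimal nonstandard multiset. The obstructions are the minimal generators of the initial ideal of the toric ideal. We call the order \defn{$D$-good} if each obstruction is a set with at most $D$ elements.

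The fiber of a multiset contained in a face of $P$ lies in that face. Restricting a term order to a face therefore creates no new obstructions.

Flow polytopes, with or without integer bounds on the edges, have the \defn{integer decomposition property}: each lattice point of $kP$ is a sum of $k$ lattice points of $P$ \cite{BT}. Thus the correspondence in \cite[Chapter 8]{Stu} takes the following form.

\begin{theorem}[\cite{Stu}]\label{thm:sturmfels}
Let $P$ be a flow polytope. If all obstructions of a term order are sets, then the standard sets are the faces of a regular unimodular triangulation of $P$. Every regular unimodular triangulation arises in this way.
\end{theorem}

\subsection{Augmentations and coherent routes}

An \defn{augmentation} attaches to $G$ a set $X$ of inflow half-edges and a set $Y$ of outflow half-edges. They carry positive integer supplies $a_x$ and demands $b_y$. The supplies sum to $a_v$ at each vertex with $a_v>0$, and the demands sum to $-a_v$ at each sink. A \defn{route} is a directed path from $X$ to $Y$.

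A \defn{framing} orders the incoming and the outgoing edges and half-edges at each vertex. Paths into a vertex are then compared at the last place where they differ, and paths out of it at the first. Two routes are \defn{coherent} unless, at some common vertex, their incoming and outgoing parts are strictly ordered in opposite ways. Joining $X$ to a new source and $Y$ to a new sink, we can state the regular unimodular triangulation of \cite{DKK} as follows.

\begin{theorem}[\cite{DKK}]\label{thm:DKK}
There is a real weight $\omega$ on routes with the following property. Every nonnegative integer flow from $X$ to $Y$ is the sum of a unique multiset of pairwise coherent routes. This multiset has strictly smaller total weight than any other multiset of routes with the same sum.
\end{theorem}

\begin{definition}[Route polytope]
The \defn{route polytope} $T$ consists of the nonnegative weights on routes whose total is $a_x$ on the routes starting at each $x\in X$, and $b_y$ on the routes ending at each $y\in Y$.
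\end{definition}

This is a flow polytope of the bipartite multigraph on $X\cup Y$ whose edges are the routes. Theorem~\ref{thm:DKK} identifies the lattice points of $\calF_G(\ba)$ with the lattice points of $T$ that have coherent support.

\section{Regularity of framing triangulations}\label{sec:regular}

\begin{lemma}\label{lem:transfer}
Fix a term order for $T$. Compare multisets of lattice points of $\calF_G(\ba)$ first by total weight $\omega$ and then by this order. A multiset is standard if and only if its routes are pairwise coherent and it is standard for $T$. In particular, if $D\ge2$ and $T$ has a $D$-good order, then so does $\calF_G(\ba)$.
\end{lemma}

\begin{proof}
Consider a fiber of multisets of size $k$, and let $\xi$ be the coherent decomposition of their common sum. Then $\xi\in kT$, so $\xi$ is a sum of $k$ lattice points of $T$. In any such expression all summands have coherent support. By Theorem~\ref{thm:DKK}, these expressions are exactly the members of the fiber of least weight, which proves the first claim. A failure of coherence is witnessed by two distinct lattice points, which proves the second.
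\end{proof}

Now let all supplies be $1$. A lattice point of $T$ is a choice $\calP=(P_x)_{x\in X}$ of one route for each $x$, with $b_y$ routes ending at each $y$. It is a \defn{route matching} if these routes are coherent. Fix an order on $X$, order the routes at each $x$ by the framing, and order the lattice points of $T$ lexicographically.

\begin{definition}[Framing triangulation \cite{Ber2}]
Route matchings $\calP^0<\dots<\calP^k$ form a simplex if all their routes are pairwise coherent and
\begin{equation}\label{eq:greedy}
\text{each $\calP^i$ is the least lattice point of $T$ supported on $\calP^i\cup\dots\cup\calP^k$.}
\end{equation}
\end{definition}

When $|Y|=1$, the least point takes the lowest available route at every $x$. Then \eqref{eq:greedy} says that the $\calP^i$ form a chain in the componentwise order, and we recover the cliques of \cite{GHY}.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
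Use the reverse lexicographic order for $T$. Of two multisets of equal size, the smaller is the one with more copies of the least point at which they differ.

Let $\xi\in kT$ be a lattice point, and let $\calP$ be the least lattice point of $T$ supported on the support of $\xi$. Since $\calP$ is a $0/1$ vector, $\xi-\calP\in(k-1)T$. So $\calP$ occurs in some multiset with sum $\xi$, and hence in the standard one. By induction, a multiset $\calP^0\le\dots\le\calP^k$ is standard exactly when \eqref{eq:greedy} holds. This condition is unaffected by repetitions, so all obstructions are sets. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:sturmfels}, the framing triangulation is regular and unimodular.

Let $\calP^0<\dots<\calP^k$ be an obstruction for $T$. Condition \eqref{eq:greedy} can fail only at $i=0$, so some $\calQ<\calP^0$ is supported on their union. For each $x$ with $Q_x\ne P^0_x$, draw an arc on the vertex set $Y$ from the end of $P^0_x$ to the end of $Q_x$. Each $y$ has equal indegree and outdegree. Hence the arc of the first such $x$ lies on a simple directed cycle, possibly a loop.

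Replacing $P^0_x$ by $Q_x$ along this cycle gives a lattice point smaller than $\calP^0$ that uses at most $|Y|$ new routes. So $\calP^0$ and at most $|Y|$ of the other $\calP^i$ already violate \eqref{eq:greedy}. By minimality $k\le|Y|$, and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Netflows with at most three sinks}\label{sec:few}

We first remove parallel edges. The next lemma is a version of the chimney construction in \cite{HPPS}.

\begin{lemma}\label{lem:double}
Let $D\ge2$. If a flow polytope $P$ has a $D$-good order, then so does the flow polytope obtained by doubling an edge $e$.
\end{lemma}

\begin{proof}
The new lattice points are the pairs $(v,j)$, where $v$ is a lattice point of $P$ and $0\le j\le v_e$. Give the points $v$ distinct integer labels $\iota(v)$ and choose $M>2\max v_e$. Compare multisets first by their images in $P$, then by $\sum(M\iota(v)j+j^2)$, and then by any term order.

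Every member of the fiber of the image lifts to the given fiber, so a standard multiset has standard image. The increment from $(v,j-1)$ to $(v,j)$ costs $M\iota(v)+2j-1$. These costs are distinct and increase with $j$. The best lift is therefore the unique one that uses the cheapest increments. It is characterized by the condition that no transfer of one unit between two members lowers the cost, and this can fail only for two distinct lattice points. So an obstruction is either such a pair or a lift of an obstruction for $P$.
\end{proof}

The next proof combines a hyperplane subdivision, as in \cite{HP}, with a gluing over simplices, as in \cite{Sul}.

\begin{proposition}\label{prop:three}
The polytope of nonnegative $m\times3$ matrices with positive integer row sums $a_1,\dots,a_m$ and nonnegative integer column sums $b=(b_1,b_2,b_3)$ has a $3$-good order. The order is $2$-good if some $b_l=0$, or if $a_i\ge2$ for $1<i<m$.
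\end{proposition}

\begin{proof}
Let $S$ be the layered graph whose vertices at level $i$ are the integer vectors $0\le s\le b$ with coordinate sum $a_1+\dots+a_i$. It has an edge $s\to s'$ between consecutive levels when $s\le s'$. Taking partial sums of rows identifies the lattice points with the paths $0=s_0,\dots,s_m=b$ in $S$. Give the edge $s\to s'$ the weight $s^{\mathsf T}Cs'$, where
\[
C=\begin{pmatrix}1&1&-1\\-1&0&1\\1&-1&-1\end{pmatrix},
\]
and refine this weight to a term order on multisets of edges. Compare multisets of paths first by the total of $\sum_i\|s_i\|^2$, then by their multisets of edges, then by the weight $\omega$ for a framing of $S$, and finally by any term order.

Call a multiset of vectors on one level \defn{balanced} if any two differ by at most $1$ in each coordinate. It then lies in a slice of a unit cube, which has at most three affinely independent lattice points. So it is determined by its size and sum. It is also the unique minimizer of $\sum\|s\|^2$ with that size and sum.

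Every fiber has a member that is balanced on all levels. Indeed, the entries and partial column sums form a flow on a network. We bound each partial sum by the floor and ceiling of its mean and use the integer decomposition property.

Once the vertices are fixed, the edges between different pairs of consecutive levels can be chosen independently. By Theorem~\ref{thm:DKK}, any choice assembles uniquely into coherent paths. Hence a multiset is standard if and only if
\begin{enumerate}[label=(\roman*)]
\item it is balanced on every level,
\item for each $i$, its edges between levels $i-1$ and $i$ are least among the multisets of edges with the same degrees, and
\item its paths are pairwise coherent.
\end{enumerate}
Failures of (i) and (iii) are witnessed by two distinct paths. Assume (i), and let $H\subseteq K_{3,3}$ be the subgraph of $S$ induced on the vertices used at levels $i-1$ and $i$. The difference of two multisets of edges with the same degrees is a sum of alternating cycles. So a failure of (ii) is witnessed by the larger perfect matching of a $4$-cycle or a $6$-cycle of $H$. Thus the order is $3$-good. There is no $6$-cycle if some $b_l=0$ or if $i\in\{1,m\}$.

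It remains to treat a graph $H$ with a $6$-cycle when $a_i\ge2$. Its two sides are $\{f+\eps\be_j\}_{j\in[3]}$ and $\{f'+\eps'\be_k\}_{k\in[3]}$, with $\eps,\eps'=\pm1$. Put $c=f'-f$. The edge $(j,k)$ is present when $c+\eps'\be_k-\eps\be_j\ge0$.
\begin{itemize}
\item If $\eps=\eps'$, every vertex lies on an edge with $j\neq k$. This forces all $c_l\ge1$, so $H$ is complete.
\item If $(\eps,\eps')=(-1,1)$, then for each $l$ the cycle has an edge with $j,k\ne l$. So $c\ge0$ and $H$ is complete.
\item If $(\eps,\eps')=(1,-1)$, then all $c_l\ge1$ and $c_1+c_2+c_3=a_i+2\ge4$. So $H$ has all edges with $j\ne k$ and at least one edge with $j=k$.
\end{itemize}

View the perfect matchings of $H$ as permutations $\pi$. Both $3$-cycles and at least one transposition occur, and if the identity occurs then all six permutations do. Up to an additive constant, $\pi$ has weight $\eps\eps'\sum_jC_{j\pi(j)}$. This is $\pm3$ for the $3$-cycles, $0$ for the identity, and $1,0,-1$ for the transpositions. So each perfect matching other than the lightest can be improved by changing only two edges. Hence any failure of (ii) is already witnessed by two paths.
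\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Augment $G$ with one half-edge at each vertex with $a_v\neq0$. The route polytope is obtained from a polytope as in Proposition~\ref{prop:three} by passing to a face and doubling edges. If at most two supplies equal $1$, place them in the first and last rows. Now apply Lemmas~\ref{lem:double} and~\ref{lem:transfer} and Theorem~\ref{thm:sturmfels}.
\end{proof}

\section{An invariant order on a family of permutations}\label{sec:invariant}

Fix an integer $t\ge2$. We will produce an obstruction of size $t+1$. Put
\[
K=t(t-1)+2,\qquad L=K+t,
\]
and let $m$ be large enough in terms of $L$ for Lemma~\ref{lem:dichotomy} below.

\subsection{Rows, lines, and states}

We call the elements of $[m]$ \defn{rows}. For each pair of rows $i<j$ and each $o,o'\in[0,t]$, take a copy of $\bbQ$, called the \defn{line} $(i,j,o,o')$. It belongs to the rows $i$ and $j$, and its points are \defn{positions}. A \defn{coordinate} is a row together with one of its lines.

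\begin{definition}[State]
An \defn{option} for a row is a choice of one position on each of its lines. A \defn{state} $u=(u_1,\dots,u_m)$ is a choice of one option for each row such that $u_i(\lambda)<u_j(\lambda)$ on every line $\lambda$ belonging to rows $i<j$.
\end{definition}

Fix an order of the lines. An option for row $i$ defines a directed cycle that starts at a \defn{root} $i$, visits the positions of the option in this order, and returns to $i$. A state defines a permutation of the roots and positions, namely the product of its $m$ disjoint cycles. The states with positions in $[N]$ are thus distinct vertices of $B_{n(N)}$, where $n(N)$ is $m$ plus $N$ times the number of lines.

Let $\Gamma$ be the free abelian group with a basis element $[u]$ for each state $u$. We identify a multiset of states with its sum in $\Gamma$. The group $\calG$ of tuples of order automorphisms, one for each line, acts on $\Gamma$. A \defn{placement} of a finite set $\calE\subset\Gamma$ maps the positions that $\calE$ uses on each line increasingly into some $[N]$.

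A term order extends uniquely to a total order on the free abelian group generated by the variables. So a term order for $B_{n(N)}$ gives a sign to each placed element.

\begin{lemma}\label{lem:ramsey}
Suppose that a term order for $B_{n(N)}$ is given for every $N$. Then $\Gamma$ has a $\calG$-invariant total order, compatible with addition, such that every finite $\calE\subset\Gamma$ has a placement preserving the signs of all its elements.
\end{lemma}

\begin{proof}
Exhaust the countable set $\Gamma$ by finite sets $\calE_1\subset\calE_2\subset\cdots$. For each $\gamma\in\calE_k$ in turn, color the placements of $\gamma$ by sign and apply the product Ramsey theorem \cite{GRS}. For large $N$ this gives subsets of $[N]$, one for each line, with two properties. They are large enough to place $\calE_k$, and all placements of any one $\gamma\in\calE_k$ into them have the same sign $\sigma_k(\gamma)$.

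Pass to a subsequence on which $\sigma_k(\gamma)$ is eventually constant for each $\gamma$, and take the limit as the sign of $\gamma$. Elements of one orbit have the same placements, so the sign is invariant. The signs on any finite set are realized by one placement, so the axioms of an ordered group hold.
\end{proof}

From now on we fix such an order. Write $\gamma\ll\gamma'$ if $k|\gamma|<|\gamma'|$ for all integers $k$. The \defn{convex subgroup} generated by a set consists of the $\gamma$ with $|\gamma|\le k|\sigma|$ for some integer $k$ and some $\sigma$ in the set. Convex subgroups are totally ordered by inclusion, and the quotient by one of them inherits a total order.

\subsection{Invariant preorders are lexicographic}

The following is a form of the canonical ordering theorems of \cite{NPRV,FG}. We include a proof of the version we need.

\begin{lemma}\label{lem:lex}
Let $\Omega$ be a finite product of spaces, each consisting of the increasing tuples of a fixed length in an open interval of $\bbQ$. Let $\precsim$ be a total preorder on $\Omega$ that is invariant under the order automorphisms of each interval. Then $\precsim$ is lexicographic. That is, there is a list of \defn{active} entries, each with a direction, such that two points are compared at the first active entry where they differ, and are equivalent if there is none.
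\end{lemma}

\begin{proof}
Call a product of open intervals contained in $\Omega$, with one interval for each entry, a box. By invariance, the comparison of two points $x,x'$ in a common box depends only on the signs of the entries of $x'-x$. This defines a total preorder on direction vectors that is compatible with addition and depends only on signs.

Call an entry $c$ active if $\be_c\not\sim0$, and reverse its direction if necessary so that $\be_c\succ0$. For distinct active $c,c'$ we have $\be_c\not\sim\be_{c'}$, because $\be_c-\be_{c'}$ and $2\be_c-\be_{c'}$ have the same signs. If $\be_c\succ\be_{c'}$, then $a\be_c\succ b\be_{c'}$ for all $a,b>0$. So the preorder on directions is lexicographic. Finally, $\Omega$ is convex, and the segment between any two of its points can be cut into pieces that each lie in a box.
\end{proof}

\subsection{Squares}

\begin{definition}[Square]
For rows $i\ne j$, an \defn{$(i,j)$-square} is an element
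\[
[u]-[u']-[u'']+[u'''],
\]
where all four are states, $u'$ arises from $u$ by changing the option in row $i$, $u''$ arises by changing the option in row $j$, and $u'''$ has both changes. It is \defn{elementary} if each change affects exactly one coordinate. Let $\Gamma_{ij}$ be the convex subgroup generated by the $(i,j)$-squares.
\end{definition}

Being a state is a separate condition on each line. So changing one coordinate at a time writes any square as a sum of elementary squares, with the same options in the other rows. The elementary squares for two given coordinates form a single $\calG$-orbit up to sign. Each $\Gamma_{ij}$ is $\calG$-invariant.

Given finitely many states, call an option for a row \defn{remote} if it lies below all their positions on the lines where that row is the smaller one, and above all their positions on its other lines. Replacing any rows of one of these states by remote options gives a state.

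\begin{lemma}\label{lem:linear}
Let $J\subseteq I$ be sets of rows, and consider finitely many states that have the same options outside $I$. Let $\Gamma'$ be a subgroup containing all $(i,j)$-squares, with $i\in I$ and $j\in J$, that have these options outside $I$. Fix remote options for the rows of $I$, and let $u^J$ be $u$ with the rows of $J$ made remote. Then there are functions $\delta_j$ such that each of the given states satisfies
\[
[u]\equiv[u^J]+\sum_{j\in J}\delta_j(u_j)\pmod{\Gamma'}.
\]
\end{lemma}

\begin{proof}
Make the rows of $J$ remote one at a time. The step for row $j$ contributes a difference of two states that differ only in row $j$. Making another row $i\in I$ remote in both changes this difference by an $(i,j)$-square. So it is congruent to the difference in which all other rows of $I$ are remote, and that depends only on $u_j$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
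If $m$ is large enough in terms of $L$, one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item There are distinct rows $j_0,\dots,j_L$ such that the groups $\Gamma^{(s)}=\max_{i<s}\Gamma_{j_ij_s}$ satisfy $\Gamma^{(1)}\supsetneq\dots\supsetneq\Gamma^{(L)}$.
\item There are a row $z$ and a set $W$ of $L+2$ other rows such that all $\Gamma_{zj}$ with $j\in W$ equal one group $\Gamma_*$, and $\Gamma_{ij}\subseteq\Gamma_*$ for $i,j\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Color each triple $i<j<k$ by the inclusions among $\Gamma_{ij},\Gamma_{ik},\Gamma_{jk}$. Ramsey's theorem gives a monochromatic set of $L+3$ rows. For this proof, label them $1,\dots,L+3$ in increasing or decreasing order, so that $\Gamma_{ij}\supseteq\Gamma_{jk}$ whenever $i<j<k$.

If always $\Gamma_{ij}=\Gamma_{ik}$, then (B) holds with $z=1$. If always $\Gamma_{ij}\subsetneq\Gamma_{ik}$, list the rows as $1,L+3,L+2,\dots$. Then $\Gamma^{(s)}=\Gamma_{1j_s}$, and (A) holds.

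Suppose finally that always $\Gamma_{ij}\supsetneq\Gamma_{ik}$. We cannot have $\Gamma_{ij}=\Gamma_{jk}$, since that would give $\Gamma_{12}=\Gamma_{23}=\Gamma_{34}=\Gamma_{13}$. So $\Gamma_{ij}$ strictly contains both $\Gamma_{ik}$ and $\Gamma_{jk}$, and (A) holds in the order $1,2,3,\dots$.
\end{proof}

\section{Rows with absolute priority}\label{sec:locking}

Give each row \defn{basic options} $0,\dots,t$, as follows. On the line $(i,j,o,o')$, the options of row $i$ have distinct negative positions, the largest being that of $o$. The options of row $j$ have distinct positive positions, the smallest being that of $o'$.

To \defn{join} option $o$ of row $i$ with option $o'$ of row $j$ is to move both of their positions on this line to $0$. A join does not change the relative order of the options within a row. After any joins, a choice of basic options is a state exactly when it contains no joined pair.

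We will single out pairwise disjoint sets of rows: a set $Z$ with a distinguished element $z$, \defn{high rows} $h_1,\dots,h_K$, and \defn{low rows} $r_1,\dots,r_t$. Each $a\in Z$ will have two options $p_a$ and $\bar p_a$, subject to these conditions.
\begin{enumerate}[label=(Z\arabic*)]
\item On lines with only one row in $Z$, they have the positions of the basic options $0$ and $1$.
\item On lines with both rows in $Z$, each of $p_Z=(p_a)_{a\in Z}$ and $\bar p_Z=(\bar p_a)_{a\in Z}$ satisfies the inequality required of a state.
\item For each $a\in Z\setminus\{z\}$, the options $\bar p_z$ and $p_a$ share exactly one position. No other positions of these options coincide.
\end{enumerate}
A state is \defn{admissible} if it has $p_Z$ or $\bar p_Z$ on $Z$, option $0$ or $1$ in each high row, a basic option in each low row, and option $0$ in every other row. It is \defn{marked} if it has $p_Z$. For $\eps\in\{0,1\}$ write $\bar\eps=1-\eps$, and likewise for sequences.

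\begin{proposition}\label{prop:lock}
These data can be chosen, together with an element $\eta(\eps)\in\{0,1\}$ for each $s\in[K]$ and $\eps\in\{0,1\}^{s-1}$, so that the following holds after any joins of low rows with high or low rows.

Let $\alpha,\alpha'$ be multisets of admissible states that use each option equally often and contain exactly one marked state each. Suppose that in both, the marked state has the options $\eps$ in rows $h_1,\dots,h_{s-1}$ and all other states have $\bar\eps$. If the marked state has option $\eta(\eps)$ in row $h_s$ in $\alpha$ but not in $\alpha'$, then $\alpha<\alpha'$.
\end{proposition}

We treat the two cases of Lemma~\ref{lem:dichotomy} separately.

\begin{proof}[Proof in case \textup{(A)}]
Take $Z=\{j_0\}$ with its basic options $0$ and $1$, and put $h_s=j_s$ and $r_i=j_{K+i}$. Apply Lemma~\ref{lem:linear} with $I=\{j_0,\dots,j_L\}$, $J=\{j_{s+1},\dots,j_L\}$, and $\Gamma'=\Gamma^{(s+1)}$. The terms $\delta_j$ cancel in $\alpha-\alpha'$, leaving $\alpha-\alpha'\equiv\pm\rho\pmod{\Gamma'}$, where
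\[
\rho=[p_Z,\eps,0]+[\bar p_Z,\bar\eps,1]-[p_Z,\eps,1]-[\bar p_Z,\bar\eps,0].
\]
Here we list the options in rows $j_0,\dots,j_s$, and the rows of $J$ are remote. All low rows lie in $J$. So the orbit of $\rho$, and hence its sign, is independent of the joins and of the remote options. It suffices to prove $\rho\notin\Gamma'$, for then this sign determines $\eta(\eps)$.

Suppose $\rho\in\Gamma'$. Let $c$ be a coordinate of a row $j_i$ with $i<s$, and $c'$ a coordinate of $j_s$. The options occurring in $\rho$ have pairwise distinct positions. Let $g,g'\in\calG$ slightly move the positions of $[p_Z,\eps,0]$ at $c$ and $c'$, respectively. Choose them with disjoint supports and fixing all other positions in $\rho$. Then
\[
(1-g)(1-g')\rho=(1-g)(1-g')[p_Z,\eps,0]
\]
is an elementary square for $c$ and $c'$. Since $\Gamma'$ is invariant, it contains this square and its orbit. As $i$, $c$, and $c'$ were arbitrary, $\Gamma^{(s)}\subseteq\Gamma^{(s+1)}$, a contradiction.
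\end{proof}

\begin{proof}[Proof in case \textup{(B)}]
\emph{Step 1: a leading line.} Each $\Gamma_{zj}$ is generated by finitely many orbits of elementary squares, and hence by one of them. Fix an orbit $O$ of elementary squares that generates $\Gamma_*$. Its members are parametrized by their increasing tuples of positions on the lines. Declaring $\rho\prec\rho'$ when $\rho\ll\rho'$ gives an invariant total preorder on these tuples.

This preorder is nontrivial. To see this, fix all positions except the two values $a<b$ of one changing coordinate, and write $\rho(a,b)$ for the absolute value of the square. Then $\rho(a,c)=\rho(a,b)+\rho(b,c)$ for $a<b<c$. By invariance, either always $\rho(a,b)\le\rho(b,c)$ or always the reverse. In the first case, cutting $[b,c]$ into $k$ pieces gives $\rho(b,c)\ge k\rho(a,b)$ for every $k$. The second case is symmetric.

By Lemma~\ref{lem:lex} there is a first active entry, which we call the \defn{leading position}. Let $\lambda$ be its line. We assume that its direction is upward, the other case being the mirror image. Thus
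\begin{equation}\label{eq:leading}
\rho\ll\rho'\quad\text{whenever $\rho,\rho'\in O$ and $\rho'$ has the larger leading position.}
\end{equation}
In particular, every $\gamma\in\Gamma_*$ satisfies $\gamma\ll\rho$ for some $\rho\in O$.

\smallskip
\emph{Step 2: the set $Z$.} Let $Z$ consist of $z$ and the two rows of $\lambda$, one of which may be $z$. Delete these rows from $W$, so that $|W|\ge L$. On $\lambda$, put both positions of $p_Z$ above both positions of $\bar p_Z$, each pair being ordered as in a state. For each $a\in Z\setminus\{z\}$, choose a line of $z$ and $a$ other than $\lambda$. On it, give $\bar p_z$ and $p_a$ the same position, and put $p_z$ and $\bar p_a$ on the opposite sides of it required by (Z2). On all remaining lines use the basic options $0$ and $1$. Then (Z1)--(Z3) hold, and no position of $p_z$ is shared.

Let $\Gamma'$ be the convex subgroup generated by the $(i,j)$-squares with $i,j\in W$ whose states have $\bar p_Z$ on $Z$. It is invariant under the subgroup $\calH\le\calG$ that fixes all positions of $\bar p_Z$.

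The elementary generators of $\Gamma'$ lie in $\Gamma_*$ and all have the same positions on $\lambda$. So they form finitely many orbits under the elements of $\calG$ that act trivially on $\lambda$. Choose $\rho_0\in O$ with $\gamma\ll\rho_0$ for one representative $\gamma$ of each orbit. Those elements of $\calG$ preserve the leading position of $\rho_0$. By \eqref{eq:leading}, any $\rho_1\in O$ with a larger leading position satisfies
\begin{equation}\label{eq:bound}
\gamma\ll\rho_1\quad\text{for all }\gamma\in\Gamma'.
\end{equation}

\smallskip
\emph{Step 3: the preferences of the marked state.} Consider the tuples $w$ of options for the rows outside $Z$ such that $(p_Z,w)$ and $(\bar p_Z,w)$ are both states. Such a tuple has an increasing pair on each line with no row in $Z$, and a point of a fixed open half-line on each line with one row in $Z$. Compare these tuples by the class in $\Gamma/\Gamma'$ of
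\[
\ell(w)=[p_Z,w]-[\bar p_Z,w].
\]
This preorder is invariant under the automorphisms of these lines and half-lines, so it is lexicographic by Lemma~\ref{lem:lex}. We claim that every row $j\in W$ has an active coordinate.

Choose coordinates $c$ of $z$ and $c'$ of $j$ for which an orbit of elementary squares generates $\Gamma_{zj}=\Gamma_*$. Suppose that $c'$ is inactive. Then $\ell(w)-\ell(w')\in\Gamma'$ for two tuples $w,w'$ that differ only at $c'$. Let $h\in\calH$ slightly move the position of $p_z$ at $c$ and fix the other positions involved. Then
\[
\gamma_0=(1-h)\bigl(\ell(w)-\ell(w')\bigr)
\]
lies in $\Gamma'$ and is an elementary square for $c$ and $c'$. Its positions on $\lambda$ lie above those of $\bar p_Z$.

The orbit of $\gamma_0$ generates $\Gamma_*$, so $g\gamma_0\gg\rho_1$ for some $g\in\calG$. Let $g'$ act as a large positive translation on $\lambda$ and as $g^{-1}$ on every other line. By invariance and \eqref{eq:leading},
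\[
g'g\gamma_0\gg g'\rho_1\gg\rho_1.
\]
But $g'g\gamma_0$ and $\gamma_0$ have the same positions off $\lambda$, and on $\lambda$ both lie above $\bar p_Z$. Hence $g'g\gamma_0\in\calH\gamma_0\subseteq\Gamma'$. This contradicts \eqref{eq:bound} and proves the claim.

\smallskip
\emph{Step 4: the high and low rows.} List the rows of $W$ in the order in which their first active coordinates occur. Call the first $L$ of them $h_1,\dots,h_K,r_1,\dots,r_t$.

Let $(p_Z,w)$ and $(p_Z,w')$ be the marked states of $\alpha$ and $\alpha'$. Replace $p_Z$ by $\bar p_Z$ in both. By Lemma~\ref{lem:linear}, with $I=J$ the set of high and low rows, the two resulting multisets are congruent modulo $\Gamma'$. Therefore
\[
\alpha-\alpha'\equiv\ell(w)-\ell(w')\pmod{\Gamma'}.
\]
The tuples $w,w'$ can differ only in $h_s,\dots,h_K$ and the low rows, and they differ in every coordinate of $h_s$. So they are compared at the first active coordinate of $h_s$. Let $\eta(\eps)$ be the option of $h_s$ that is smaller in this comparison. Joins do not change which option that is.
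\end{proof}

\section{Obstructions of arbitrarily large size}\label{sec:proof}

\subsection{The construction}

Take the rows given by Proposition~\ref{prop:lock}, and define recursively
\[
\eps_s=\eta(\eps_1,\dots,\eps_{s-1})\quad(s\ne K-1),\qquad
\eps_{K-1}=1-\eta(\eps_1,\dots,\eps_{K-2}).
\]
Let $v$ be the marked admissible state with option $\eps_s$ in each $h_s$ and option $0$ in each low row. So $v$ makes the preferred choice in every high row except $h_{K-1}$.

Consider the multisets of $t$ unmarked admissible states that have $\bar\eps_s$ in each $h_s$ and together use each of the options $1,\dots,t$ once in every low row. Let $\beta=\{u^1,\dots,u^t\}$ be the least of them, and let $o_i$ be the option of $u^i$ in row $r_i$. Now make the following joins.
\begin{enumerate}[label=(J\arabic*)]
\item Match the $t(t-1)$ pairs $(i,o)$, where $i\in[t]$ and $o\in[t]\setminus\{o_i\}$, with the indices $s\in[K-2]$. Join option $o$ of $r_i$ with option $\eps_s$ of the corresponding row $h_s$.
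\item For $1\le i<t$, join option $o_i$ of $r_i$ with option $0$ of $r_{i+1}$.
\item Join option $\bar\eps_{K-1}$ of $h_{K-1}$ with option $0$ of $r_1$.
\item Join option $o_t$ of $r_t$ with option $\eps_K$ of $h_K$.
\end{enumerate}
Each join pairs an option used only by $v$ with an option used only by $\beta$. Hence $v$ and the $u^i$ remain states. The relative order of the positions used by $\beta$ is unchanged, so by invariance $\beta$ is still the least of the multisets above. Put
\[
\alpha=\{v,u^1,\dots,u^t\}.
\]

\begin{lemma}\label{lem:fiber}
After any placement, the fiber of a subset $\alpha'\subseteq\alpha$ in the Birkhoff polytope consists exactly of the multisets of admissible states that use each option as often as $\alpha'$.
\end{lemma}

\begin{proof}
The sum of the permutation matrices is determined by the multiplicities of the options. So all these multisets lie in the fiber.

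For the converse, form the incidence graph between the option cycles used by $\alpha$ and the points that lie on at least two of them. Options of one row meet only at the root. Options of different rows meet only at the joins and at the shared positions in (Z3). On the set of rows, the joins form the path $h_{K-1},r_1,\dots,r_t,h_K$ with the leaves $h_1,\dots,h_{K-2}$ attached, and (Z3) forms a separate star. Hence the incidence graph is a forest. It follows that every directed cycle in the union of the option cycles is itself an option cycle.

A permutation occurring in the fiber uses only arcs and fixed points that occur in $\alpha'$. In particular it fixes no root. So it is a product of disjoint option cycles, one for each row. Counting the arcs that leave the roots shows that each option is used as often as in $\alpha'$.

Finally, each $p_a$ is used once if $v\in\alpha'$, and not at all otherwise. For $a\neq z$ it cannot occur together with $\bar p_z$. So each permutation has $p_Z$ or $\bar p_Z$ on $Z$. It contains no joined pair, and is therefore an admissible state.
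\end{proof}

Only finitely many comparisons occur in these fibers. By Lemma~\ref{lem:ramsey}, one placement preserves all of them. We may therefore decide which subsets of $\alpha$ are standard by using the order on $\Gamma$.

\begin{proposition}\label{prop:obstruction}
The set $\alpha$ is an obstruction.
\end{proposition}

\begin{proof}
We first show that $\alpha$ is not standard. For each $i$, exchange the options of $v$ and $u^i$ in row $r_i$. Also exchange the options of $v$ and $u^1$ in rows $h_{K-1}$ and $h_K$. Call the result $\alpha^*$.

The new marked state has $o_1,\dots,o_t$ in the low rows and $\bar\eps_K$ in $h_K$, so it contains no joined pair. The unmarked states contain no $o_i$ and no $\eps_s$ with $s\le K-2$, so they respect (J1), (J2), and (J4). The only one with option $0$ in $r_1$ has $\eps_{K-1}$ in $h_{K-1}$, so they also respect (J3). Thus $\alpha^*$ lies in the fiber of $\alpha$. Proposition~\ref{prop:lock} with $s=K-1$ gives $\alpha^*<\alpha$.

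The set $\beta=\alpha\setminus\{v\}$ is standard by its choice and Lemma~\ref{lem:fiber}. It remains to show that $\alpha'=\alpha\setminus\{u^i\}$ is standard for each $i$. Let $\alpha''$ be the least member of its fiber, and let $v''$ be the marked state of $\alpha''$. Each option $\eps_s$ is used exactly once. So whenever $v''$ has it, all other states of $\alpha''$ have $\bar\eps_s$.

By induction on $s\le K-2$, the state $v''$ has $\eps_s$ in row $h_s$, since otherwise Proposition~\ref{prop:lock} would give $\alpha'<\alpha''$. By (J1), $v''$ therefore has option $0$ or $o_j$ in each low row $r_j$. The option $o_i$ of row $r_i$ does not occur in $\alpha'$, so $v''$ has $0$ in $r_i$. Then (J2) forces option $0$ in $r_{i-1},\dots,r_1$, and (J3) forces $\eps_{K-1}$ in $h_{K-1}$.

Now Proposition~\ref{prop:lock} applies with $s=K$ and shows that $v''$ has $\eps_K$ in $h_K$. By (J4) it has $0$ in $r_t$, and by (J2) it has $0$ in every low row. Hence $v''=v$. The remaining states of $\alpha''$ form a standard multiset in the fiber of the standard set $\beta\setminus\{u^i\}$. So $\alpha''=\alpha'$.
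\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $D$, and put $t=\max(D,2)$. Then, for arbitrarily large $n$, some term order for $B_n$ has no obstruction of size greater than $t$. Since $B_n$ is a face of $B_{n+1}$, such an order exists for every $n$. Apply Lemma~\ref{lem:ramsey} to these orders. By Proposition~\ref{prop:obstruction}, one of them has an obstruction of size $t+1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLLM} S. Backman, N. Cheung, M. Laso\'n, G. Liu, and M. Micha{\l}ek, \emph{The Gr\"obner version of White's conjecture is false}, arXiv:2606.13960.

\bibitem{BT} S. Baum and L. E. Trotter, Jr., \emph{Integer rounding and polyhedral decomposition for totally unimodular systems}, in Optimization and Operations Research, Springer, 1978, 15--23.

\bibitem{Ber1} J. Berggren, \emph{Framing triangulations and framing posets of planar DAGs with nontrivial netflow vectors}, arXiv:2507.12684.

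\bibitem{Ber2} J. Berggren, \emph{Framing triangulations for arbitrary integer flow polytopes}, arXiv:2605.24328.

\bibitem{DKK} V. I. Danilov, A. V. Karzanov, and G. A. Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, DMTCS Proc. (FPSAC 2012), 481--490.

\bibitem{DFMR} J. A. De Loera, L. Ferroni, S. Morales, and J. Rambau, \emph{There are matroid toric ideals without quadratic Gr\"obner bases}, arXiv:2606.11014.

\bibitem{DE} P. Diaconis and N. Eriksson, \emph{Markov bases for noncommutative Fourier analysis of ranked data}, J. Symbolic Comput. 41 (2006), 182--195.

\bibitem{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. 26 (1998), 363--397.

\bibitem{DJ1} M. Domokos and D. Jo\'o, \emph{On the equations and classification of toric quiver varieties}, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 265--295.

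\bibitem{DJ2} M. Domokos and D. Jo\'o, \emph{Low dimensional flow polytopes and their toric ideals}, arXiv:2105.04004.

\bibitem{FG} P. C. Fishburn and R. L. Graham, \emph{Lexicographic Ramsey theory}, J. Combin. Theory Ser. A 62 (1993), 280--298.

\bibitem{GHY} R. S. Gonz\'alez D'Le\'on, C. R. H. Hanusa, and M. Yip, \emph{Permutation flows I: Triangulations of flow polytopes (research announcement)}, arXiv:2512.04078.

\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{HP} C. Haase and A. Paffenholz, \emph{Quadratic Gr\"obner bases for smooth $3\times3$ transportation polytopes}, J. Algebraic Combin. 30 (2009), 477--489.

\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021), no. 1321.

\bibitem{Lenz} M. Lenz, \emph{Toric ideals of flow polytopes}, DMTCS Proc. (FPSAC 2010).

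\bibitem{NPRV} J. Ne\v{s}et\v{r}il, H. J. Pr\"omel, V. R\"odl, and B. Voigt, \emph{Canonical ordering theorems, a first attempt}, Rend. Circ. Mat. Palermo (2) Suppl. 2 (1982), 193--197.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem{Sul} S. Sullivant, \emph{Toric fiber products}, J. Algebra 316 (2007), 560--577.

\bibitem{YOT} T. Yamaguchi, M. Ogawa, and A. Takemura, \emph{Markov degree of the Birkhoff model}, J. Algebraic Combin. 40 (2014), 293--311.

\end{thebibliography}

\end{document}
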